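\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator\Max{Max}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\EE{EE}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\up[2]{{}^{#1}{#2}}
\newcommand\cl[1]{\langle#1\rangle}
\let\eps\varepsilon
\let\mf\mathfrak
\let\wt\widetilde

\title{Width of commutators in Chevalley groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected Chevalley group of rank $\ell\ge2$. A.\,Stepanov proved that the commutators $[a,b]$, where $a\in G(R)$ and $b\in E(R)$, have bounded width in elementary generators, uniformly in the commutative ring $R$. We show that this width is
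\begin{itemize}
\item $O(\ell^3\log^2\ell)$ over all rings, with the same bound for relative and multi-relative commutators;
\item $O(\ell^2+d\ell\log^2\ell)$ over rings of Bass--Serre dimension $d$;
\item at least of order $\ell^2\log\ell$ over suitable rings, for the types $\mathrm A_\ell$, $\mathrm B_\ell$, $\mathrm D_\ell$.
\end{itemize}
Thus the width is $O(\dim G)$ for every fixed $d$, but not uniformly in the ring.
\end{abstract}

\section*{Introduction}

Let $G$ be a simply connected Chevalley--Demazure group scheme with a reduced irreducible root system $\Phi$ of rank $\ell\ge2$, and let $E$ be its elementary subgroup. For ideals $\mf a,\mf b$ of a commutative ring $R$, the main theorem of A.\,Stepanov's article \cite[Theorems 9.1 and 11.1]{Step} gives the inclusion
$$
[\wt E(R,\mf a),G(R,\mf b)]\le\EE(R,\mf a,\mf b)=E(R,\mf{ab})[E(R,\mf a),E(R,\mf b)],
$$
where $\wt E(R,\mf a)\ge E(R,\mf a)$ is the extended elementary group. It also asserts that individual commutators have bounded width with respect to any functorial generating set of $\EE$, the bound being independent of $R,\mf a,\mf b$.

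In particular, let $L(\Phi,R)$ be the least $L$ such that every commutator $[a,b]$ with $a\in G(R)$, $b\in\wt E(R)$ is a product of $L$ elementary root unipotents. Then $L(\Phi)=\sup_RL(\Phi,R)$ is finite. The bound in \cite{Step} is the width of one element over a versal ring, and no estimate of it is given.

Earlier bounds, due to A.\,Sivatski and A.\,Stepanov \cite{SivStep} for $\SL_n$ and to A.\,Stepanov and N.\,Vavilov \cite{StepVav} in general, depend on $d=\dim\Max R$. For $\SL_n$ the bound is a polynomial with leading term $48n^6d$, see \cite[\S4.1]{HSVZwidth}. The lack of reasonable polynomial bounds independent of the ring is pointed out in the introduction of \cite{HSVZyoga}, and we know of none obtained since.

We prove that there is an absolute constant $C$ such that
$$
L(\Phi)\le C\ell^3\log^2\ell\qquad\text{and}\qquad L(\Phi,R)\le C\ell(\ell+d\log^2\ell),
$$
where $d$ is the Bass--Serre dimension of $R$ (Theorem~\ref{main}). The same bounds hold for relative commutators with respect to the defining generators of $\EE$ (Theorem~\ref{relative}).

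\smallskip
Every element of $G(\C)$ is a commutator \cite{Ree}, so $L(\Phi,\C)\ge\dim G\ge\ell^2$. Hence the second bound has optimal order for $d\le\ell/\log^2\ell$, and one might expect that $L(\Phi)=O(\dim G)$. This is false. For $\Phi=\mathrm A_\ell,\mathrm B_\ell,\mathrm D_\ell$ we show in Theorem~\ref{lower} that
$$
L(\Phi)\ge\bigl(\tfrac14-o(1)\bigr)\,|\Phi|\log\ell .
$$
We do not determine the exact order of $L(\Phi)$. A factor $\ell\log\ell$ separates the two bounds, and for $\mathrm C_\ell$ we have only the lower bound $\dim G$. The constant $C$ is very large, so the results concern growth in the rank and add nothing for an individual exceptional group.

\smallskip
Localization splits $b$ into factors supported on open sets where $a$ is elementary. With about $\ell^2$ open sets and about $\ell^2$ generators for each, this would lead to the exponent $4$. We lower the exponent by letting many open sets share the first steps of the reduction of $a$. The plan is to
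\begin{itemize}
\item show that a commutator with a locally defined transvection has width $O(\ell)$;
\item arrange the local reductions of $a$ in a tree, with one transvection on each edge;
\item build a small tree by putting elements in general position with respect to the Birkhoff cells.
\end{itemize}
Generic elements and the treatment of zero divisors are taken from \cite{Step}. Lemma~\ref{conj} is the conjugation calculus of \cite{HazVav,StepVav}, carried out for relative root subgroups as in \cite{PetrovStavrova}. Lemma~\ref{general} is an analogue of Kleiman's transversality theorem \cite{Kleiman}, and covers of high multiplicity come from dimension theory \cite{Ostrand}.

The lower bound uses the finite dimension of a fibre of the multiplication map, in the spirit of W.~van der Kallen \cite{vdK}, together with R.\,Bott's description \cite{Bott} of the homology of $\Omega\SO(n)$. The adjoint action of a compact group on the homology of its loop space was studied by A.\,Kono and K.\,Kozima \cite{KonoKozima}, and for spinor groups by H.\,Hamanaka \cite{Hamanaka}. We include a proof of the formula that we need.

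\section{Notation}

\subsection*{Groups and rings}
We write $\up xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that
\begin{equation}\label{ids}
[x,yz]=[x,y]\cdot\up y{[x,z]},\qquad[xy,z]=\up x{[y,z]}\cdot[x,z].
\end{equation}
Logarithms are natural unless a base is shown. The constants $C_i$, and those implied by $O$, are absolute.

Rings are commutative with $1$, and $R_f$ is the principal localization. We usually keep the same name for an element and its image under a change of rings. The Bass--Serre dimension of $R$ is the least $d\ge0$ such that $\Max R$ is a finite union of Noetherian subspaces of dimension at most $d$. It is $\infty$ if there is no such $d$.

\subsection*{Chevalley groups}
Let $A=\Z[G]=\Z\oplus I$, where $I$ is the augmentation ideal. Elements of $G(R)$ are homomorphisms $A\to R$, and the identity map is the generic element $g\in G(A)$. The congruence subgroup $G(R,\mf q)$ consists of the homomorphisms sending $I$ into $\mf q$. Elements of $G(R,fR)$ are said to have \emph{level} $f$. One has $[G(R,\mf a),G(R,\mf b)]\le G(R,\mf{ab})$, see \cite[Lemma 2.1]{Step}.

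Let $W$ be the Weyl group and $|w|$ the length of $w\in W$. By definition,
$$
\wt E(R,\mf a)=\bigcap\ \prod_kG(R,r_k\mf a),\qquad\wt E(R)=\wt E(R,R),
$$
where the intersection is over the unimodular sequences $(r_k)$ of length $\#W$. Shorter sequences may be used as well, since they can be padded with zeros. Unless another generating set is named, \emph{width} refers to the elements $x_\alpha(\xi)$.

\begin{lem}\label{reduced}
If $R$ is reduced and $f\in R$, then the map $G(R,fR)\to G(R_f)$ is injective.
\end{lem}
\begin{proof}
If $f^k\cdot fr=0$, then $(fr)^{k+1}=0$. Thus $fR$ embeds in $R_f$.
\end{proof}

Let $B=TU$ and $B^-=TU^-$ be the standard opposite Borel subgroups. Over a field, $G$ is the disjoint union of the Birkhoff cells $B^-\dot wB$. The \emph{position} of $a\in G(R)$ at a prime $\mf p$ is the $w\in W$ whose cell contains the image of $a$ over the residue field of $\mf p$. We use three standard facts.
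\begin{enumerate}
\item[(B1)] Let $\alpha$ be a simple root and $s=s_\alpha$. Over a field, left multiplication by $x_\alpha(\xi)$ changes the position $w$ to $w$ or $sw$. If $|sw|<|w|$ and $\xi\ne0$, the new position is $sw$.
\item[(B2)] The primes at which the position of $a$ has length at most $k$ form an open set, namely the preimage of $\bigcup_{|w|\le k}\dot wU^-TU$.
\item[(B3)] If the position of $a$ is $1$ at all primes, then $a\in U^-(R)T(R)U(R)$. Hence $a$ has width at most $|\Phi|+6\ell$.
\end{enumerate}

\subsection*{Classical groups}
In Sections \ref{secKey}--\ref{secSmall} the system $\Phi$ is classical and $\ell\ge5$. Roots are written in the usual coordinates $\eps_i$, with $\alpha_i=\eps_i-\eps_{i+1}$ for $i<\ell$. Matrices refer to the natural representation, with a basis of weights $\eps_1,\eps_2,\dots$ ordered so that $B$ is upper triangular and $B^-$ is lower triangular. In type $\mathrm B_\ell$ the invariant form is $v_0^2+\sum v_iv_{-i}$.

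For $4\le j\le\ell$ let $G_j\le G$ be the simply connected subgroup corresponding to the last $j$ simple roots. Let $P$ be the stabilizer of the highest weight line. The roots of its unipotent radical $U_P$ are those with positive first coordinate, and $U_P^-$ denotes the opposite radical. The Chevalley--Matsumoto decomposition \cite{Matsumoto,Stein} says that
\begin{enumerate}
\item[(CM)] if the entry $a_{11}$ of $a\in G(R)$ is invertible, then $a\in U_P^-(R)P(R)$; if $a_{11}=1$, then $a\in U_P^-(R)G_{\ell-1}(R)U_P(R)$.
\end{enumerate}

A \emph{transvection} is a $G(R)$-conjugate of an element of $U_P(R)$ or $U_P^-(R)$. Conjugating by the Weyl group one sees that every $x_\alpha(\xi)$ is a transvection, that transvections of $G_j$ are transvections of $G$, and that every element of $(U\cap G_j)(R)$ is a product of $j$ transvections.

\section{Blocks and key lemma}\label{secKey}

Let $\pi$ be the projection of the roots to their first two coordinates. Its nonzero values lie on at most eight rays of the plane. For such a ray $\rho$ consider the group $X_\rho=\prod_{\pi(\alpha)\in\rho}X_\alpha$, where $X_\alpha$ is the root subgroup. Its elements are called \emph{blocks} of direction $\rho$. A block has width at most $2\ell$, and an element of $U_P$ or $U_P^-$ is a product of three blocks of the same level. The point of counting blocks is that the bounds do not depend on $\ell$.

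\begin{lem}\label{avoid}
A block of direction $\rho$ and level $t^3$ is a product of at most ten blocks of level $t$ whose directions differ from $\rho$.
\end{lem}
\begin{proof}
Using the transposition of $\eps_1,\eps_2$ and the Chevalley involution, we may assume that $\rho$ passes through $(1,\pm1)$ or $(1,0)$. In the first case the block is
$$
x_{\eps_1\pm\eps_2}(t^3r)=[x_{\eps_1-\eps_3}(t),\,x_{\eps_3\pm\eps_2}(t^2r')],\qquad r'\in\{r,-r\}.
$$

In the second case the block is $y=\prod_\delta x_{\eps_1+\delta}(t^3r_\delta)\cdot x_{2\eps_1}(t^3r)$, where $\pi(\delta)=0$. Here and below, factors corresponding to non-roots are omitted. Put
$$
\gamma=\eps_1-\eps_2,\qquad z=\prod_\delta x_{\eps_2+\delta}(\pm t^2r_\delta),\qquad Z=X_{\eps_1+\eps_2}X_{2\eps_1}.
$$
The structure constants $N_{\gamma,\eps_2+\delta}$ are $\pm1$. The groups $X_{\eps_1+\delta}$ and $X_{\eps_2+\delta'}$ centralize $Z$ and commute modulo $Z$. Hence, for suitable signs, $y\in[x_\gamma(t),z]\,Z(R)$. Both $y$ and this commutator have level $t^3$, so
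$$
y=[x_\gamma(t),z]\,x_{\eps_1+\eps_2}(\zeta')\,x_{2\eps_1}(\zeta),\qquad\zeta,\zeta'\in t^3R.
$$
In type $\mathrm C_\ell$ the last factor is a product of five blocks of the required kind, because $[x_\gamma(t),x_{2\eps_2}(\eta)]=x_{\eps_1+\eps_2}(\pm t\eta)x_{2\eps_1}(\pm t^2\eta)$.
\end{proof}

We shall use the following observation on clearing denominators. Let a map of affine spaces be given by polynomials over $S_f$ without constant terms. Then for each $k$ there is $m$ such that, for every $S$-algebra $R$, the map takes tuples from the image of $f^mR$ in $R_f$ to tuples from the image of $f^kR$.

\begin{lem}\label{conj}
Let $S$ be a ring, $f\in S$, and let $p\in G(S_f)$ be a product of $r$ blocks. For each $k\ge1$ there is $m\ge1$ with the following property. If $R$ is an $S$-algebra and $y\in G(R)$ is a block of level $f^m$, then $\up py\in G(R_f)$ is the image of a product of at most $40^r$ blocks of level $f^k$ over $R$.
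\end{lem}
\begin{proof}
By induction we may assume that $p$ is a single block. Suppose first that the directions of $p$ and $y$ are not opposite. Then they lie in an open half-plane. The roots projecting into it define a unipotent group, which as a scheme is the product of at most four groups $X_\rho$. Conjugation by $p$ is a polynomial automorphism of this group over $S_f$ fixing the origin. Clearing denominators, we obtain at most four blocks.

If the directions are opposite, triple the exponent just found and apply Lemma~\ref{avoid} to $y$ first.
\end{proof}

\begin{lem}\label{transv}
Over any ring, a transvection is a product of at most $C_1$ blocks.
\end{lem}
\begin{proof}
By the Chevalley involution it suffices to treat $\up hu$ with $u\in U_P$. We may take $(h,u)$ to be the generic pair over the domain $S=\Z[G\times U_P]$. Let $v$ be the first column of $h$.

We claim that there are $p_1,p_2,p_3\in G(S)$, each a product of at most six blocks, such that the entries $f_i=(p_ih)_{11}$ form a unimodular sequence. The coordinates of $v$ of nonzero weights are unimodular; in type $\mathrm B_\ell$ this follows from $v_0^2=-\sum v_iv_{-i}$. Write $\sum_{i\ne0}\eta_iv_i=1$ and put $p_1=1$. In type $\mathrm A_\ell$ put $p_3=1$ and choose $p_2\in U_P(S)$ with $f_2=v_1+\sum_{i\ne1}\eta_iv_i$. In the other types take $p_3=w_{\eps_1-\eps_2}(1)w_{\eps_1+\eps_2}(1)$, so that $f_3=\pm v_{-1}$, and choose $p_2\in U_P(S)$ with
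$$
f_2\equiv v_1+\sum_{i\ne0,\pm1}\eta_iv_i\pmod{v_{-1}}.
$$
This proves the claim.

By (CM), over $S_{f_i}$ we have $h=p_i'q_i$, where $p_i'$ is a product of at most nine blocks and $q_i\in P(S_{f_i})$. For any $m$ the normal subgroups $U_P(f_i^mS)$ generate $U_P(S)$, so $u=u_1u_2u_3$ with $u_i\in U_P(S)$ of level $f_i^m$. Conjugation by $q_i$ is a polynomial automorphism of $U_P$ over $S_{f_i}$ fixing the origin. Clear its denominators and apply Lemma~\ref{conj} to $p_i'$. For large $m$ we find that $\up h{u_i}$ agrees over $S_{f_i}$ with a product of $3\cdot40^9$ blocks defined over $S$. If $f_i\ne0$, they agree over the domain $S$; if $f_i=0$, then $u_i=1$. Thus $C_1=9\cdot40^9$ will do.
\end{proof}

The next statement is a quantitative form, for transvections, of \cite[Key Lemma~7.3]{Step}.

\begin{keylem}\label{key}
Let $S$ be a ring, $f\in S$, $h\in G(S_f)$, and let $u\in G(S_f)$ be a transvection. There is $m\ge1$ such that for every $S$-algebra $R$ and every $b\in G(R,f^mR)$ the element $\up h{[u,b]}\in G(R_f)$ is the image of a product of at most $C_2$ blocks of level $f$ over $R$.
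\end{keylem}
\begin{proof}
Over $S_f\otimes A$ the element $\up h{[u,g]}=\up hu\cdot\up{hg}{u^{-1}}$ is a product of two transvections. By Lemma~\ref{transv} it is a product of blocks $x_1\cdots x_r$ with $r=2C_1$. Let $\bar x_i\in G(S_f)$ be the reduction of $x_i$ modulo $I$. Then $x_i=y_i\bar x_i$, where $y_i$ is a block with coordinates in $S_f\otimes I$. Since $\bar x_1\cdots\bar x_r=1$,
$$
\up h{[u,g]}=\prod_{i=1}^r\up{\bar x_1\cdots\bar x_{i-1}}{y_i}.
$$
Now substitute $b$ for $g$. As $b(I)\subseteq f^mR$, each $y_i$ becomes the image of a block of level $f^{m-n}$, where $n$ does not depend on $R$, $b$ or $m$. Lemma~\ref{conj} gives the result with $C_2=r\cdot40^r$.
\end{proof}

\section{Reduction trees}

\begin{defn}
A \emph{reduction tree} for $a\in G(R)$ is a finite rooted tree with elements $f_v\in R$ and $a_v\in G(R_{f_v})$ attached to each vertex $v$, such that:
\begin{enumerate}
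\item the root carries $f_v=1$ and $a_v=a$, and each leaf carries $a_v=1$;
\item if $v$ is a child of $p$, then $f_v\in f_pR$ and $a_p=u_va_v$ for a transvection $u_v\in G(R_{f_v})$;
\item the elements $f_v$ at the leaves form a unimodular sequence.
\end{enumerate}
\end{defn}

A ring homomorphism takes a reduction tree for $a$ to a reduction tree for the image of $a$.

\begin{prop}\label{tree}
Suppose that $a\in G(R)$ has a reduction tree with $N$ edges and with elements $f_1,\dots,f_M$ at the leaves. Then there is $m\ge1$ such that for every $R$-algebra $R'$ and every $b\in\prod_iG(R',f_i^mR')$ the width of $[a,b]$ is at most $2C_2\ell N+|\Phi|+6\ell$.
\end{prop}
\begin{proof}
The order of the normal subgroups in the product is immaterial. Number the leaves so that those below any vertex form an interval, and order the children of each vertex accordingly. Let $S=R\otimes A^{\otimes M}$, with generic elements $g_1,\dots,g_M\in G(S)$. Let $g_v$ be the ordered product of the $g_i$ over the leaves below $v$.

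Put $h_v=1$ at the root. If $v_1,\dots,v_r$ are the children of $p$ and $v=v_j$, put
$$
k_v=h_p\,g_{v_1}\cdots g_{v_{j-1}}\in G(S_{f_p}),\qquad h_v=k_vu_v\in G(S_{f_v}).
$$
The identities \eqref{ids} give
\begin{align}
\up{h_p}{[a_p,g_p]}&=\prod_{v=v_1,\dots,v_r}\up{k_v}{[a_p,g_v]}&&\text{in }G(S_{f_p}),\label{split}\\
\up{k_v}{[a_p,g_v]}&=\up{h_v}{[a_v,g_v]}\cdot\up{k_v}{[u_v,g_v]}&&\text{in }G(S_{f_v}).\label{edge}
\end{align}
Choose $m$ which satisfies Key Lemma~\ref{key} for all the quadruples $(S,f_v,k_v,u_v)$.

Let $b=b_1\cdots b_M$ with $b_i$ of level $f_i^m$. Make $R'$ an $S$-algebra by $g_i\mapsto b_i$. The image $b_v$ of $g_v$ has level $f_v^m$. Assume first that $R'$ is reduced, and let $N_p$ be the number of edges below $p$. We show by induction that $\up{h_p}{[a_p,b_p]}\in G(R'_{f_p})$ is the image of a product of at most $C_2N_p$ blocks of level $f_p$ over $R'$.

At a leaf this element is $1$. Let $v$ be a child of $p$. By \eqref{edge}, the induction hypothesis and the Key Lemma, $\up{k_v}{[a_p,b_v]}$ agrees over $R'_{f_v}$ with a product of $C_2(N_v+1)$ blocks of level $f_v$. Both elements are defined over the reduced ring $R'_{f_p}$ and have level $f_v$ there. By Lemma~\ref{reduced} they agree over $R'_{f_p}$. Formula \eqref{split} completes the induction. At the root we obtain that $[a,b]$ has width at most $2C_2\ell N$.

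For arbitrary $R'$, lift such a factorization from the quotient by the nilradical. The remaining factor is trivial modulo every prime, so (B3) applies to it.
\end{proof}

\section{General position}

The following lemma needs no assumption on the residue fields.

\begin{lem}\label{general}
Let $R$ have Bass--Serre dimension at most $d$. Let $f_i\in R$ and $a_i\in G_j(R_{f_i})$ for $1\le i\le M$. There are $u_i\in(U\cap G_j)(R)$ such that for every $\mf m\in\Max R$
$$
\sum_{i:\ f_i\notin\mf m}|w_i(\mf m)|\le d,
$$
where $w_i(\mf m)$ is the position of $u_ia_i$ at $\mf m$ in the Weyl group $W_j$ of $G_j$.
\end{lem}
\begin{proof}
Write $\Max R$ as a finite union of Noetherian spaces $Z_k$ of dimension at most $d$. For $Y\subseteq\Max R$ let $\delta(Y)$ be the maximum over $k$ of the dimension of the closure of $Y\cap Z_k$ in $Z_k$, with $\delta(\varnothing)=-\infty$. Then $\delta(Y\cup Y')=\max(\delta(Y),\delta(Y'))$.

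Start with $u_i=1$, and put $w_i(\mf m)=1$ when $f_i\in\mf m$. For $w\in W_j^M$ let $Y_w$ be the set of $\mf m$ with $(w_1(\mf m),\dots,w_M(\mf m))=w$. Put $e(w)=\delta(Y_w)+|w|$, where $|w|$ is the sum of the lengths of the components. It suffices to achieve $e(w)\le d$ for all $w$.

Let $s=s_\alpha$ be a simple reflection in the $i$th factor of $W_j^M$. We define a move replacing $u_i$ by $x_\alpha(\xi)u_i$. For each pair $\{w,sw\}$ with $|w|<|sw|$ consider
$$
Y=\{\mf m\in Y_w\cup Y_{sw}\mid f_i\notin\mf m\}
$$
and mark a point in each irreducible component of each $Y\cap Z_k$. By (B1) and the Chinese remainder theorem, we can choose $\xi\in R$ so that, for all pairs at once, the marked points get the shorter position $w$.

Denote the new sets and numbers by primes. By (B1), $Y'_w\cup Y'_{sw}=Y_w\cup Y_{sw}$. By (B2), $Y'_{sw}$ is a closed subset of $Y$. It misses the marked points, so $\delta(Y'_{sw})\le\delta(Y)-1$. Therefore
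\begin{equation}\label{move}
e'(w),\ e'(sw)\le\max\bigl(e(w),\,e(sw)-1\bigr).
\end{equation}

Suppose that $e_0=\max e(w)>d$, and call $w$ extremal if $e(w)=e_0$. Let $v$ be an extremal element of least length $n$. Since $e(1)\le d$, we have $n>0$. Perform the move for some $s$ with $|sv|<n$. By \eqref{move} the maximum does not grow, and an element can be extremal afterwards only if the shorter member of its pair was extremal before. Hence $v$ is no longer extremal, and no new extremal element of length at most $n$ appears. Lengths are bounded, so finitely many moves remove all extremal elements and lower the maximum. Repeat until it is at most $d$.
\end{proof}

Elements with short positions can be reduced to small rank by the usual proof of surjective stability, cf.\ \cite{Stein}.

\begin{lem}\label{reduce}
Let $4\le c<j\le\ell$. Suppose that the position of $a\in G_j(R)$ has length less than $c$ at every maximal ideal. Then $a=ua'$, where $a'\in G_c(R)$ and $u$ is a product of at most $4(j-c)$ transvections.
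\end{lem}
\begin{proof}
Use the natural representation of $G_j$, numbering its weights from $1$. Let $a[p,q]$ be the upper left $p\times q$ submatrix of $a$. We first check that
\begin{equation}\label{rank}
a[k+c-1,k]\text{ has rank $k$ modulo every maximal ideal},\quad1\le k\le j-c.
\end{equation}
These ranks are constant on Birkhoff cells, so it is enough to consider $a=\dot w$ with $|w|<c$. A simple reflection takes $\eps_i$ with $i\le j-2$ to some $\eps_{i'}$ with $i'\le i+1$. Thus $w$ maps $\eps_1,\dots,\eps_k$ into $\{\eps_1,\dots,\eps_{k+c-1}\}$, which gives \eqref{rank}.

We now use only \eqref{rank}. By the case $k=1$, the entries $a_{11},\dots,a_{c1}$ are unimodular. Left multiplication by a transvection $\prod_{i\le c}x_{\eps_{c+1}-\eps_i}(\eta_i)$ makes $a_{c+1,1}=1$. Then left multiplication by some $x_{\eps_1-\eps_{c+1}}(\eta)$ makes $a_{11}=1$. Within the first $j$ rows these are invertible operations on rows $1,\dots,c+1$, so they preserve \eqref{rank} for $k\ge2$.

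By (CM) the resulting element is $u^-a''u^+$, where $u^\pm$ are triangular transvections and $a''\in G_{j-1}(R)$. The matrix of $a''$ still satisfies \eqref{rank} for $k\ge2$, and its first row and column are those of the identity matrix. Deleting them gives \eqref{rank} for $a''$ as an element of $G_{j-1}$. Finally, $a''u^+=\up{a''}{u^+}\cdot a''$. Thus four transvections lower $j$ by one, and we continue until $j=c$.
\end{proof}

The open sets on which Lemma~\ref{reduce} applies need not be affine. They can be shrunk without loss of multiplicity.

\begin{lem}\label{shrink}
Let $Z_1,\dots,Z_M$ be closed subsets of $\Spec R$ such that no maximal ideal lies in more than $r$ of them. Then there are $f_i\in R$ with $Z_i\subseteq V(f_i)$ such that the sets $V(f_i)$ have the same property.
\end{lem}
\begin{proof}
The set $Y$ of primes lying in at least $r$ of $Z_2,\dots,Z_M$ is closed and disjoint from $Z_1$. The ideals of $Y$ and $Z_1$ are comaximal, so some $f_1$ vanishes on $Z_1$ and equals $1$ on $Y$. Replacing $Z_1$ by $V(f_1)$ preserves the hypothesis. Treat $Z_2,\dots,Z_M$ in turn in the same way.
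\end{proof}

\section{Construction of a small tree}\label{secSmall}

\begin{prop}\label{small}
If $R$ has Bass--Serre dimension at most $d<\infty$, then every $a\in G(R)$ has a reduction tree with $O(\ell+d\log^2\ell)$ edges and $O(1+d\log\ell)$ leaves.
\end{prop}
\begin{proof}
Let $t=\lceil\log_2\ell\rceil$, and let $D\ge1$ be the least power of $2$ exceeding $td$. The construction has $t-1$ stages, indexed by
$$
c=2^{t-1},\ 2^{t-2},\ \dots,\ 4,\ 1.
$$
Put $M_c=\max(1,D/c)$ and, in this proof only, $G_1=\{1\}$. After stage $c$ the tree will have $M_c$ terminal vertices, carrying elements $f_i\in R$ and $a_i\in G_c(R_{f_i})$. The \emph{defect} of this family is the largest proportion of the indices $i$ for which the $f_i$ lie in a common maximal ideal. We start with the root, whose defect is $0$.

Before stage $c$ the elements at the terminal vertices lie in $G_j$, where $c<j\le4c$. List each terminal vertex the same number of times so as to get $M_c$ pairs $(f_i,a_i)$. This does not change the defect. Choose $u_i$ by Lemma~\ref{general}. Let $Z_i$ be the union of $V(f_i)$ and the set of primes at which $u_ia_i$ has a position of length at least $c$. This set is closed by (B2).

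For each maximal ideal $\mf m$ there are at most $d/c$ indices $i$ with $\mf m\in Z_i\setminus V(f_i)$. Lemma~\ref{shrink} therefore gives elements $f_i'$ with $Z_i\subseteq V(f_i')$ whose defect exceeds the previous one by at most
$$
\frac d{cM_c}\le\frac dD<\frac1t.
$$
Replacing $f_i'$ by $f_if_i'$ does not change $V(f_i')$, so we may assume $f_i'\in f_iR$.

Over $R_{f_i'}$ all positions of $u_ia_i$ have length less than $c$. Apply Lemma~\ref{reduce} if $c\ge4$, and apply (B3) to $G_4$ if $c=1$. Since $u_i^{-1}$ is a product of $j$ transvections, $a_i$ is a product of $O(c)$ transvections and an element $a_i'\in G_c(R_{f_i'})$. Attach to the corresponding terminal vertex a nonempty path with one edge for each of these transvections. All its new vertices carry $f_i'$, and its end carries $a_i'$. This completes the stage.

After the last stage the defect is less than $1$, so the elements at the $D$ leaves are unimodular. Stage $c$ adds $O(cM_c)=O(c+D)$ edges. The total is $O(\ell+tD)$, and $D\le2td+1$.
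\end{proof}

\begin{cor}\label{alltrees}
Let $R$ be any ring, let $d\le\infty$ be its Bass--Serre dimension, and put $d'=\min(d,\ell^2)$. Every $a\in G(R)$ has a reduction tree with $O(\ell+d'\log^2\ell)$ edges and $O(1+d'\log\ell)$ leaves.
\end{cor}
\begin{proof}
If $d\le\ell^2$, use Proposition~\ref{small}. Otherwise apply it to $g\in G(A)$, noting that $A$ is Noetherian of dimension $\dim G+1\le3\ell^2$, and transfer the tree by $a:A\to R$.
\end{proof}

\section{Width of commutators}

Now $\Phi$ is any reduced irreducible root system of rank $\ell\ge2$. For a ring $R$ of Bass--Serre dimension $d\le\infty$ put
$$
\Lambda(\ell,R)=\ell\bigl(\ell+\min(d,\ell^2)\log^2\ell\bigr).
$$

\begin{thm}\label{main}
There is an absolute constant $C$ such that for every ring $R$, every $a\in G(R)$ and every $b\in\wt E(R)$ the commutator $[a,b]$ is a product of at most $C\Lambda(\ell,R)$ elementary root unipotents. In particular, $L(\Phi)=O(\ell^3\log^2\ell)$.
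\end{thm}
\begin{proof}
Each $L(\Phi)$ is finite by \cite[Theorem 9.1]{Step}, so we may discard finitely many root systems. Thus assume that $\Phi$ is classical and that $\ell$ is so large that the number $M=O(\ell^2\log\ell)$ of leaves in Corollary~\ref{alltrees} satisfies $2M\le\#W$.

Take such a tree for $a$, and take $m$ from Proposition~\ref{tree}. The sequence $f_1^m,\dots,f_M^m$ is unimodular, so $b\in\prod_iG(R,f_i^mR)$ by the definition of $\wt E$. Proposition~\ref{tree} gives the bound.
\end{proof}

\section{Relative commutators}

Let $\Sigma(R,\mf a,\mf b)$ consist of the elements
$$
\up h{x_\alpha(\zeta)}\quad\bigl(h\in E(R),\ \zeta\in\mf{ab}\bigr),\qquad[q,p]^{\pm1}\quad\bigl(p\in E(R,\mf a),\ q\in E(R,\mf b)\bigr).
$$
This is a functorial generating set for $\EE$. The passage to relative groups is a version, for two ideals, of the usual rewriting argument, cf.\ \cite{VavRel}.

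\begin{thm}\label{relative}
There is an absolute constant $C'$ such that for all ideals $\mf a,\mf b$ of a ring $R$, all $a\in G(R,\mf b)$ and all $b\in\wt E(R,\mf a)$ the width of $[a,b]$ with respect to $\Sigma(R,\mf a,\mf b)$ is at most $C'\Lambda(\ell,R)$.
\end{thm}
\begin{proof}
By \cite[Theorem 11.1]{Step} we may make the same assumptions on $\Phi$ as in the previous proof. Consider the subrings
$$
R_1=R\oplus\mf by\ \subseteq\ R'=R\oplus\mf ax\oplus\mf by\oplus\mf{ab}xy\ \subseteq\ R[x,y]/(x^2-x,\,y^2-y).
$$
For $c\in G(R)$ and an idempotent $z\in\{x,y,xy\}$ let $c^{[z]}$ be the element equal to $c$ where $z=1$ and to $1$ where $z=0$. It maps $i\in I$ to $c(i)z$. In particular, $\hat a=a^{[y]}\in G(R_1)$.

The space $\Max R_1$ is a union of two closed copies of $\Max R$, so the Bass--Serre dimension of $R_1$ is at most that of $R$. Take a tree for $\hat a$ from Corollary~\ref{alltrees} and an exponent $m$ from Proposition~\ref{tree}. Write the elements at the leaves as $f_i=n_i(1-y)+r_iy$, where $r_i-n_i\in\mf b$. The $r_i$ are unimodular, and hence so are the $2M$ elements $(n_ir_i)^m$ and $(r_i-n_i)r_i^m$. Therefore
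$$
b=\prod_ib_ic_i,\qquad b_i\in G\bigl(R,(n_ir_i)^m\mf a\bigr),\quad c_i\in G\bigl(R,(r_i-n_i)r_i^m\mf a\bigr).
$$
Since $n_ir_i=f_i\cdot(r_i(1-y)+n_iy)$ and $r_iy=f_iy$, the elements $b_i^{[x]}$ and $c_i^{[xy]}$ belong to $G(R',f_i^mR')$. Put $\hat b=\prod_ib_i^{[x]}c_i^{[xy]}$. Proposition~\ref{tree} gives
$$
[\hat a,\hat b]=\prod_{i=1}^Lx_{\beta_i}(\rho_i+\xi_ix+\eta_iy+\zeta_ixy),\qquad L=O(\Lambda(\ell,R)).
$$
This element equals $[a,b]$ at $(x,y)=(1,1)$ and equals $1$ at the other three points of $\{0,1\}^2$.

Let $p_i,q_i,z_i$ be the conjugates of $x_{\beta_i}(\xi_i)$, $x_{\beta_i}(\eta_i)$, $x_{\beta_i}(\zeta_i)$ by $\prod_{k<i}x_{\beta_k}(\rho_k)$. Put $P_i=p_1\cdots p_i$ and $Q_i=q_1\cdots q_i$. The four evaluations show that $P_L=Q_L=1$ and $[a,b]=\prod_iz_ip_iq_i$. Finally,
$$
P_{i-1}Q_{i-1}\cdot z_ip_iq_i=\up{P_{i-1}Q_{i-1}}{z_i}\cdot\up{P_{i-1}}{[Q_{i-1},p_i]}\cdot P_iQ_i.
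$$
Applying this for $i=1,\dots,L$ expresses $[a,b]$ as a product of $2L$ elements of $\Sigma(R,\mf a,\mf b)$.
\end{proof}

\begin{cor}
Let $k\ge2$, $b\in\wt E(R,\mf a_1)$ and $a_i\in G(R,\mf a_i)$ for $2\le i\le k$. The left normed commutator $[b,a_2,\dots,a_k]$ has width at most $C'\Lambda(\ell,R)$ with respect to $\Sigma(R,\mf a_1\cdots\mf a_{k-1},\mf a_k)$.
\end{cor}
\begin{proof}
By \cite[Lemma 11.2]{Step}, $[\wt E(R,\mf a),G(R,\mf b)]\le\wt E(R,\mf{ab})$. Use this $k-2$ times and apply Theorem~\ref{relative}.
\end{proof}

\section{Loops on the orthogonal group}

Let $m\ge4$ and let $K=\SO(2m+1)$ be the compact group. Coefficients are in $\F_2$ unless stated otherwise. Let $Q$ be the Grassmannian of oriented planes in $\R^{2m+1}$. Let $\gamma:Q\to\Omega K$ send a plane to the loop of rotations in that plane through the angles $2\pi s$, $0\le s\le1$. This map is equivariant for the conjugation action of $K$ on $\Omega K$. We use the following classical facts.

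\begin{enumerate}
\item[(T1)] The space $Q$ is a complex quadric. Its integral cohomology has the basis $h^j,yh^j$, $0\le j<m$, where $h$ is the Euler class of the tautological plane bundle and $h^m=2y$. It contains $\C P^{m-1}$, on which $h$ restricts to a generator of $H^2$.
\item[(T2)] (Borel \cite{Borel}) Let $x_i\in H^i(K)$, $1\le i\le2m$, be the cohomology suspension of the universal Stiefel--Whitney class $w_{i+1}$. Then $x_{2i}=x_i^2$ for $i\le m$, and
$$
H^*(K)=\bigotimes_{i\text{ odd},\ i\le2m}\F_2[x_i]/(x_i^{p_i}),
$$
where $p_i$ is the least power of $2$ with $ip_i>2m$. The kernel of $H^*(K)\to H^*(\Spin(2m+1))$ is generated by $x_1$.
\item[(T3)] (Bott \cite{Bott}) The Pontryagin ring $\Gamma=H_*(\Omega_0K;\Z)$ of the identity component is commutative, torsion free and concentrated in even degrees. It is generated by the image of $H_*(Q;\Z)$ under $\gamma$, translated to that component. The ring $\Gamma\otimes\mathbb Q$ is a graded polynomial ring in $m$ variables.
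\end{enumerate}

For a map $\phi$ from a finite complex $X$ to $\Omega K$, regard $\phi_*$ as an element $\cl\phi\in H_*(\Omega K)\otimes H^*(X)$. This makes sense over any field of coefficients and is natural in $X$. For the pointwise product of loops, or equivalently their concatenation, $\cl{\phi\psi}=\cl\phi\cl\psi$.

Over $\mathbb Q$ write $\cl\gamma=\gamma_0\sum_{j<2m}q_jh^j$, where $q_0=1$ and $\gamma_0\in H_0$ is the class of the nontrivial component, so that $\gamma_0^2=1$. Put $r_j=2q_j$ for $m\le j<2m$. By (T1) and (T3), $\Gamma$ is generated by $q_1,\dots,q_{m-1},r_m,\dots,r_{2m-1}$. Modulo $2$ we have
\begin{equation}\label{gamma}
\cl\gamma=\gamma_0\bigl(q(h)+y\,r(h)\bigr),\qquad q(h)=\sum_{j<m}q_jh^j,\quad r(h)=\sum_{j<m}r_{m+j}h^j.
\end{equation}

\begin{lem}\label{nonnil}
The class $r_m\in H_{2m}(\Omega K;\F_2)$ is not nilpotent.
\end{lem}
\begin{proof}
Reversing the orientation of planes inverts $\gamma$ and changes the sign of $h$. Hence $\sum_j(-1)^jq_jq_{2i-j}=0$ for $1\le i<m$. In $\Gamma/2\Gamma$ this becomes
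$$
q_i^2=\sum_{0\le j\le2i-m}q_jr_{2i-j}.
$$
For $i<m/2$ it says that $q_i^2=0$. For $i\ge m/2$ it expresses $r_{2i}$ through generators of lower degree. So the quotient of $\Gamma/2\Gamma$ by the nilpotent ideal $(q_i\mid1\le i<m/2)$ is generated by $m$ elements: the $q_i$ with $m\le2i<2m$ and the $r_j$ with $j$ odd.

The finitely generated graded algebras $\Gamma/2\Gamma$ and $\Gamma\otimes\mathbb Q$ have the same Hilbert series, and therefore the same Krull dimension $m$. Thus these $m$ elements are algebraically independent. The class $r_m$ is one of them if $m$ is odd, and equals $q_{m/2}^2$ if $m$ is even.
\end{proof}

\begin{lem}\label{action}
For the action $\mu:K\times Q\to Q$ we have $\mu^*h=h$ and $\mu^*y=y+e$, where $e=\sum_{i=1}^mx_{2i}h^{m-i}$.
\end{lem}
\begin{proof}
Let $V$ be the oriented vector bundle of rank $2m+1$ over the suspension of $K$ whose clutching function is the identity. Let $\mathcal E$ be the bundle of oriented planes in $V$. The class $h$ extends to $\mathcal E$, so $\mu^*h=h$. The orthogonal complement of the tautological plane has rank $2m-1$ and total Stiefel--Whitney class $w(V)(1+h)^{-1}$. In degree $2m+1$ this gives
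$$
\sum_{i=1}^mw_{2i+1}(V)\,h^{m-i}=0.
$$
In the Mayer--Vietoris sequence
$$
H^{2m}(Q)\oplus H^{2m}(Q)\xrightarrow{\ \mathrm{pr}^*+\mu^*\ }H^{2m}(K\times Q)\xrightarrow{\ \partial\ }H^{2m+1}(\mathcal E)
$$
the left side of this relation is $\partial e$. Hence $e$ is a linear combination of $y$ and $\mu^*y$. It is nonzero and restricts to zero on $1\times Q$, so $e=y+\mu^*y$.
\end{proof}

Let $i_1,\dots,i_k$ be the list in which each odd $i$ with $3\le i<m$ occurs $\lfloor m/i\rfloor$ times. Then $k=\frac12m\log m+O(m)$. Put $\wt K=\Spin(2m+1)$. Since $2\lfloor m/i\rfloor<p_i$, it follows from (T2) that
\begin{equation}\label{cup}
x_{2i_1}\cdots x_{2i_k}\ne0\quad\text{in }H^*(\wt K).
\end{equation}
Let $Y=\prod_{j=1}^k\C P^{m-i_j}\subseteq Q^k$. For $z\in Y$ let $\gamma_z$ be the pointwise product $\gamma(z_1)\cdots\gamma(z_k)$. Define
$$
c:\wt K\times Y\to\Omega K,\qquad c(x,z)(s)=[x,\gamma_z(s)].
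$$

\begin{prop}\label{commutator}
In $\cl c\in H_*(\Omega K)\otimes H^*(\wt K)\otimes H^*(Y)$ the coefficient of the top class of $Y$ is
$r_m^k\otimes x_{2i_1}\cdots x_{2i_k}$ plus terms of higher degree in $H^*(\wt K)$.
\end{prop}
\begin{proof}
The class $y$ vanishes on $\C P^{m-1}$ for degree reasons. By \eqref{gamma} and Lemma~\ref{action}, the map $(x,z)\mapsto[x,\gamma(z)]=\gamma(xz)\gamma(z)^{-1}$ on $\wt K\times\C P^{m-i}$ has class
$$
1+e\,r(h)\,q(h)^{-1}.
$$
For $i<m$ its coefficient of $h^{m-i}$ is $r_m\otimes x_{2i}$ plus terms involving $x_{2i'}$ with $i'>i$. Since $H_*(\Omega K)$ is commutative, $\cl c$ is the product of these classes over the $k$ factors of $Y$.
\end{proof}

\section{Lower bound}

\begin{thm}\label{lower}
Let $\Phi=\mathrm A_\ell$, $\mathrm B_\ell$ or $\mathrm D_\ell$. There are a ring $R$ and elements $a\in G(R)$, $b\in E(R)$ such that the width of $[a,b]$ is at least
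$$
\tfrac14\,|\Phi|\log\ell-O(\ell^2).
$$
\end{thm}
\begin{proof}
We may assume that $\ell$ is large. Let $n$ be the dimension of the natural representation, and write $n=2m+1$ or $n=2m+2$. In type $\mathrm A_\ell$ put $\mathbb K=\R$ and $H=\SL_n(\R)$. In the other types put $\mathbb K=\C$ and $H=\SO_n(\C)$. There are standard homomorphisms $\wt K\to G(\mathbb K)\to H$, whose composite factors through $K\le\SO(n)\le H$.

The map $H_*(\Omega K)\to H_*(\Omega H)$ is injective. Indeed, $\SO(n)$ is a deformation retract of $H$. For $n=2m+2$ the Serre spectral sequence of $\Omega K\to\Omega\SO(n)\to\Omega S^{2m+1}$ is concentrated in even degrees and so collapses. We extend the notation $\cl\phi$ to maps into $\Omega H$.

Let $CY=Y\times[0,1]/Y\times0$ be the cone on $Y$, and let $R$ be the ring of continuous functions $\wt K\times CY\to\mathbb K$. Lift $\gamma_z$ to a path $\wt\gamma_z$ in $\wt K$ starting at $1$, and define $a,b\in G(R)$ by
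$$
a(x,z,s)=x,\qquad b(x,z,s)=\wt\gamma_z(s).
$$
The map $b$ is homotopic to $1$ and its domain is compact. So it is a finite product of maps with values in the big cell, and $b\in E(R)$.

Suppose that $[a,b]=\prod_{i=1}^Nx_{\beta_i}(\xi_i)$ with $\xi_i\in R$. Let $\nu:\mathbb K^N\to H$ be the polynomial map $(t_i)\mapsto\prod x_{\beta_i}(t_i)$, and put $F=\nu^{-1}(1)$. Define $\theta:F\to\Omega H$ by $\theta(p)(s)=\nu(sp)$.

Write $\xi=(\xi_1,\dots,\xi_N)$. The path $s\mapsto\xi(x,z,s)$ in $\mathbb K^N$ is taken by $\nu$ to the loop $c(x,z)$. Its endpoints $\xi^0(x)$ and $\xi^1(x,z)$ lie in $F$, and the first does not depend on $z$. Deform this path linearly, with fixed endpoints, to the broken line through the origin. We obtain
$$
\cl{\theta\circ\xi^1}=\cl{\theta\circ\xi^0}\,\cl c.
$$
The factor $\cl{\theta\circ\xi^0}$ lies in $H_*(\Omega H)\otimes H^*(\wt K)$, and its term of degree zero is a unit $u\in H_0(\Omega H)$. By Proposition~\ref{commutator}, the coefficient of the top class of $Y$ in $\cl{\theta\circ\xi^1}$ has lowest term $u\,r_m^k\otimes x_{2i_1}\cdots x_{2i_k}$. This term is nonzero by Lemma~\ref{nonnil} and \eqref{cup}.

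Thus $\theta\circ\xi^1$ is nonzero on homology in degree $2mk$, and so $H_{2mk}(F)\ne0$. But $F$ is a real algebraic subset of $\mathbb K^N$, hence triangulable of dimension at most $N\dim_\R\mathbb K$. Therefore
$$
N\dim_\R\mathbb K\ge2mk=m^2\log m-O(m^2).
$$
In type $\mathrm A_\ell$ we have $m=\ell/2+O(1)$ and $|\Phi|=\ell^2+O(\ell)$. In types $\mathrm B_\ell$ and $\mathrm D_\ell$ we have $m=\ell+O(1)$ and $|\Phi|=2\ell^2+O(\ell)$. In both cases the stated bound follows.
\end{proof}

An element of $U(R)$ or $U^-(R)$ has width at most $|\Phi|/2$, which gives the following consequence.

\begin{cor}
For $\Phi=\mathrm A_\ell,\mathrm B_\ell,\mathrm D_\ell$ there is a ring $R$ over which some commutator $[a,b]$, with $a\in G(R)$ and $b\in E(R)$, requires at least $\frac12\log\ell-O(1)$ factors from $U(R)\cup U^-(R)$.
\end{cor}

\end{document}
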